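# Uniformization of Automatic Relations on Infinite Words by Functions of Baire Class One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every automatic relation on infinite words is uniformized by a function of Baire class 2, and it is decidable whether a continuous function suffices. In between lie the functions of Baire class 1, which correspond to strategies that may revise each output letter finitely often.

We prove that the existence of a uniformization of Baire class 1 is decidable. It is PSPACE-complete for automatic and for deterministic rational relations, given by deterministic parity automata with arbitrary domain. If such a uniformization exists, then there is one that is both definable by a finite automaton and computable in the limit. The problem is also decidable for rational functions, but undecidable for unions of two deterministic rational relations.

## 1 Introduction

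To uniformize a binary relation is to choose, for every element of its domain, one element related to it. If the relation is a specification given by an automaton, one wants to know how simple this choice can be. Here the relations are over infinite words, and simplicity is measured in the Baire hierarchy.

Finite automata with two tapes define the rational relations. If the automaton is deterministic and its state determines which tape is read next, the relation is deterministic rational. If the tapes are read in alternation, it is automatic.

Every automatic relation has an automatic uniformization [18], and every rational relation has a rational one [5]. These functions are of Baire class 2, because the preimage of a cylinder is ω-regular (see [2, 3]). So the least Baire class of a uniformization is 0, 1 or 2, and the question is which.

Class 0, the continuous functions, belongs to the study of Church's synthesis problem. Büchi and Landweber [1] treated strategies without delay, and Hosch and Landweber [8] strategies with bounded delay. Holtmann, Kaiser and Thomas [7] decided continuous uniformization for automatic relations with total domain, and Klein and Zimmermann [10] proved it EXPTIME-complete. Filiot and Winter [6] extended this to deterministic rational relations with arbitrary domain.

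For class 1, the results we know concern functions. Cagnard and Simonnet showed that it is decidable whether an automatic function is of Baire class 1 [2]. They also proved an automata version of Baire's characterization theorem for rational functions [3]. This does not settle the question for relations, since one automatic uniformization may be of class 1 while another is not. Nor is it clear that automatic uniformizations are the only ones to consider. To our knowledge, decidability was open even for automatic relations with total domain.

We show that the problem is PSPACE-complete for automatic and deterministic rational relations, and that solutions can be chosen definable by automata and computable in the limit. Hence the least Baire class of a uniformization can be computed. We also extend the decidability result of [2] to all rational functions.

The difficulty is that a strategy may revise output lying arbitrarily far behind the input. We use finite summaries of the input, as Winter [20] did for unbounded lag on finite words. She replaces the pending input by a finite *profile* of state transformations. Her uniformizers return to that input only a bounded number of times, so their options form a tree of bounded depth. In her setting the bound comes from a hypothesis, finite shiftlag. We have no such hypothesis, and our main work is to derive one: profiles bound the number of restarts of a greedy strategy, and all other revisions can be nested to a depth bounded by the number of states.

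Several classical ideas enter as well. Identifying positions whose profiles eventually coincide goes back to McNaughton [13], and chains of subsets appear in Safra's construction [16]. Reading topological properties off strongly connected components is due to Landweber [12].

Section 2 fixes notation. Section 3 states the problem, compares it with known results and reduces it to the selection of runs. Section 4 proves the main theorem. The appendix contains all deferred proofs.

## 2 Relations and functions on infinite words

**Words and automata.** Positions start at 0, and $\alpha[s,t)$ is the factor of $\alpha$ at positions $s,\dots,t-1$. We write $\sqsubseteq$ for the prefix order. Two finite words *conflict* if neither is a prefix of the other.

A run of a parity automaton is accepting if the least priority seen infinitely often is even. Priorities are placed on states or on transitions, as convenient. A deterministic parity automaton (DPA) may have a partial transition function. We use two standard results.

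- The ω-regular languages are effectively those definable in monadic second-order logic (MSO), see [19].
- A nondeterministic Büchi or parity automaton has an equivalent complete DPA whose states are strings of polynomial length. Its initial state, transitions and priorities are computable in polynomial time [14, 16].

**Relations.** Let $\Sigma$ and $\Gamma$ be disjoint finite alphabets of input and output letters. A word with infinitely many letters from each is a *synchronization* of the pair formed by its two projections. A *two-tape automaton* is a parity automaton over $\Sigma\cup\Gamma$. It defines the *rational* relation of all pairs that have an accepted synchronization.

The relation is *deterministic rational* if the automaton is a DPA in which every state is either an input state, reading only $\Sigma$, or an output state, reading only $\Gamma$. It is *automatic* if, in addition, the initial state is an input state and every transition changes the kind of state. The automatic relations are the ω-regular languages over $\Sigma\times\Gamma$.

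**Baire classes.** The space $\Sigma^\omega$ carries the Cantor topology. An $F_\sigma$ set is a countable union of closed sets. For $X\subseteq\Sigma^\omega$, a function $F\colon X\to\Gamma^\omega$ is of *Baire class 1* if every preimage $F^{-1}(w\Gamma^\omega)$ is the intersection of $X$ with an $F_\sigma$ set. Equivalently, $F$ is a pointwise limit of continuous functions on $X$ [9, Theorem 24.10]. Class 2 is defined with $\mathbf\Sigma^0_3$ sets in place of $F_\sigma$ sets.

The function $F$ is *limit computable* if there is a computable $h$ such that $F(\alpha)(i)=\lim_t h(\alpha[0,t),i)$ for all $\alpha\in X$ and all $i$. Such a function is of Baire class 1.

We describe limit computable functions by algorithms that read $\alpha$, write $F(\alpha)$ from left to right, and may ask *existential questions*: does some prefix of $\alpha$ have a given decidable property? As in the limit lemma [17], $h$ simulates the algorithm for $t$ steps and answers yes exactly when a witness occurs within $\alpha[0,t)$. Each output letter depends on finitely many answers, and these are eventually correct.

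We call $F$ *effective* if it is limit computable and its graph is MSO-definable.

**Components.** A nonempty set $K$ of states of a deterministic automaton is *strongly connected* if any two of its states, equal or not, are joined by a nonempty path inside $K$. A *component* is a maximal such set. For $c\in K$, let $\mathrm{Path}(K,c)$ be the closed set of infinite words whose run from $c$ stays in $K$. A word $u\gamma\in u\cdot\mathrm{Path}(K,c)$ is *generic* if the run on $\gamma$ from $c$ visits every state of $K$ infinitely often.

**Lemma 1.** *Let $K$ be strongly connected, and suppose that countably many closed sets cover the generic words of $u\cdot\mathrm{Path}(K,c)$. Then one of these sets contains $ux\cdot\mathrm{Path}(K,c')$, where $x$ labels a path in $K$ from $c$ to $c'$. For this set, $x$ can be taken arbitrarily long.*

*Proof.* The generic words form a dense $G_\delta$ subset of the nonempty compact space $u\cdot\mathrm{Path}(K,c)$. By the Baire category theorem, one of the closed sets has nonempty interior in that space. ∎

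In particular, the words over $\{a,b\}$ with infinitely many $a$ do not form an $F_\sigma$ set.

## 3 Uniformization problems

A *uniformization* of $R\subseteq\Sigma^\omega\times\Gamma^\omega$ is a function $F\colon\mathrm{dom}(R)\to\Gamma^\omega$ whose graph is contained in $R$.

**Definition 2 (Class 1 uniformization problem).** Given a two-tape automaton, decide whether its relation has a uniformization of Baire class 1.

**Example 3.** Let $\Sigma=\{a,b\}$. Let $F_1$ output 1 at the position of the last $a$, if there is one, and 0 elsewhere. It is not continuous, but it is limit computable: mark the most recent $a$ and withdraw the mark when another arrives.

Let $F_2$ output $1^\omega$ if there are infinitely many $a$, and $0^\omega$ otherwise. It is not of class 1. The union of the two graphs is an automatic relation that has both functions as automatic uniformizations.

| Uniformization | Rational relations | Rational functions | Deterministic rational | Automatic |
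|---|---|---|---|---|
| continuous | undecidable [6] | decidable [15] | EXPTIME-complete [6] | EXPTIME-complete [6, 10] |
| class 1 | **undecidable** | **decidable** | **PSPACE-complete** | **PSPACE-complete** |
| class 2 | always exists | always exists | always exists | always exists |

*Table 1. Existence of uniformizations by Baire class. The bold entries are proved here. The complexities refer to deterministic parity automata.*

The two rightmost bold entries of Table 1 are our main result. The other two are the following statements, proved in Appendix A.

**Proposition 4.** *The class 1 uniformization problem is undecidable for unions of two deterministic rational relations.*

**Theorem 5.** *Given a two-tape automaton that defines a partial function, it is decidable whether this function is of Baire class 1.*

For the main result we pass to a problem without outputs.

**Definition 6 (Selector).** Let $\mathcal N$ be a nondeterministic parity automaton over $\Sigma$ with states $Q$ and transitions $\Delta\subseteq Q\times\Sigma\times\{0,\dots,d\}\times Q$. Let $S\subseteq Q$ and $X\subseteq\Sigma^\omega$. A *selector* for $(S,X)$ is a function $X\to\Delta^\omega$ that maps each $\alpha$ to an accepting run on $\alpha$ starting in $S$.

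We write $L(q)$ for the language accepted from $q$, and $\delta(S,x)$ for the set of states reached from $S$ on $x$.

**Lemma 7.** *From a deterministic two-tape automaton for $R$ one can compute, in polynomial time, an automaton $\mathcal N$ and a state $q_0$ with $L(q_0)=\mathrm{dom}(R)$ such that the following hold.*

1. *$R$ has a uniformization of class 1 iff $(\{q_0\},L(q_0))$ has a selector of class 1.*
2. *An effective selector yields a limit computable rational uniformization. It is automatic if the given automaton alternates between the tapes.*

## 4 Class one uniformizations of deterministic rational relations

We now state the main result.

**Theorem 8.** *For deterministic two-tape automata, the class 1 uniformization problem is PSPACE-complete. Hardness holds already for automatic relations with total domain. On positive instances one can construct a uniformization that is limit computable and rational, and automatic if the given automaton alternates between the tapes.*

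Since the existence of a continuous uniformization is decidable for these relations [6], we obtain the following.

**Corollary 9.** *The least Baire class of a uniformization of a deterministic rational relation is computable.*

**Assumption 10.** For the rest of the section, $\mathcal N$ is an automaton as in Definition 6, and $n=|Q|$.

The proof has two parts. The first concerns runs that never give up an option, in the sense that each prefix can still be continued to every state reachable at a sufficiently late time. Using profiles, we build such runs greedily (Lemma 13). The second concerns inputs on which no accepting run has this property. There, a selector must locally commit to a strictly smaller set of states (Lemma 17). Conversely, selectors for these smaller sets can be combined with the greedy run (Lemma 18). This gives a recursion of depth at most $n$.

**Profiles.** Fix $S\subseteq Q$ and $\alpha\in\Sigma^\omega$, and put $S_t=\delta(S,\alpha[0,t))$. A *node of level $t$* is a pair $(q,t)$ with $q\in S_t$. The transitions on $\alpha(t)$ connect level $t$ to level $t+1$. Runs from $S$ are the paths that start at level 0.

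**Definition 11 (Profile, dominant node).** For a node $v$ of level $t$ and for $s>t$, the *profile* of $v$ at $s$ is

$$P_s(v)=\{(k,q)\mid \text{some path from } v \text{ to } (q,s) \text{ has least priority } k\}.$$

Nodes $v,w$ are *equivalent*, written $v\approx w$, if $P_s(v)=P_s(w)$ for some $s$ above both levels. A node is *dominant* if it reaches all nodes of some higher level. Let $\mathrm{Top}(S)$ be the set of words that have an accepting run from $S$ through dominant nodes only.

The profile $P_{s+1}(v)$ is determined by $P_s(v)$ and $\alpha(s)$. So equal profiles stay equal, and $\approx$ is an equivalence relation with at most $2^{(d+1)n}$ classes.

A dominant node reaches all nodes of every sufficiently high level. A node that is equivalent to a dominant node, or that reaches one, is itself dominant.

**Example 12.** Take the transitions $(p,a,0,p)$, $(p,a,0,q)$, $(p,b,1,p)$ and $(q,b,0,q)$, with $S=\{p,q\}$. An accepting run enters $q$ on the last $a$, if there is one, so selecting it amounts to computing $F_1$ of Example 3. We have $S_t=\{p,q\}$ for all $t$. The node $(q,t)$ is never dominant, and $(p,t)$ is dominant iff an $a$ is still to come. Thus $\mathrm{Top}(S)$ consists of the words with infinitely many $a$.

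The greedy run repeatedly returns to one equivalence class along paths with even least priority. When this becomes impossible, it moves to a class it has not used. It therefore restarts only a bounded number of times.

**Lemma 13.** *For every $S$ there is a function $g$ that assigns to each $\alpha$ a finite or infinite run from $S$, divided into finite pieces. Let $g_m(\alpha)$ be the concatenation of the pieces that end at a level at most $m$. Then:*

1. *$g_m(\alpha)$ can be extended to every node of every sufficiently high level.*
2. *If $\alpha\in\mathrm{Top}(S)$, then $g(\alpha)$ is infinite and accepting.*
3. *The run $g(\alpha)$ and its division are MSO-definable from $\alpha$. An algorithm with existential questions computes $g_m(\alpha)$ for all $\alpha$ and $m$.*

**Lemma 14.** *The language $\mathrm{Top}(S)$ is recognized by a complete DPA $\mathcal T_S$ with states of polynomial length. Its initial state, transitions and priorities are computable in polynomial time.*

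**Monitors.** The subproblems of the recursion are described by deterministic automata. They specify the inputs still under consideration and record the commitments made so far.

**Definition 15 (Monitor).** A *monitor of depth $i$* is a DPA $\mathcal M$ over $\Sigma$, with priorities on states, in which each state $e$ is labeled by a chain

$$Q\supseteq S^0(e)\supsetneq S^1(e)\supsetneq\dots\supsetneq S^i(e).$$

For every transition from $e$ to $e'$ on $a$ and every $j$, we require $S^j(e')=\delta(S^j(e),a)$. We write $\mathrm{set}(e)$ for $S^i(e)$, which may be empty, and $L(\mathcal M,e)$ for the language accepted from $e$. A *selector for $e$* is a selector for $(\mathrm{set}(e),L(\mathcal M,e))$.

The depth of a monitor is at most $n$.

Selectors pass to successors. If $u$ leads from $e$ to $e'$ and $F$ is a selector for $e$, then deleting the first $|u|$ transitions of $F(u\gamma)$ defines a selector for $e'$. This preserves class 1 and effectiveness.

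**Definition 16 (Critical component, refinement).** Let $e$ be a state of a monitor $\mathcal M$, and let $S=\mathrm{set}(e)$. Consider the part of $\mathcal M\times\mathcal T_S$ reachable from $e$ and the initial state of $\mathcal T_S$. For even $k$ and odd $l$, keep the states with $\mathcal M$-priority at least $k$ and $\mathcal T_S$-priority at least $l$. A component $K$ of the resulting graph is *critical for $e$* if it contains a state of $\mathcal M$-priority $k$ and a state of $\mathcal T_S$-priority $l$. We regard $K$ as a monitor, with the priorities and labels of $\mathcal M$.

A *refinement* of $K$ is a pair $(c,S')$ with $c\in K$ and $S'\subsetneq\mathrm{set}(c)$ such that

$$\delta(S',x)\ne\delta(\mathrm{set}(c),x)\quad\text{for every word } x \text{ labeling a path in } K \text{ from } c.$$

Given a refinement, take the product of $K$ with the subset automaton of $\mathcal N$, restrict it to the states reachable from $(c,S')$, and append the new subset to each label. The result is a monitor whose depth is one more than that of $\mathcal M$. We view the refinement as a state of this monitor. A selector for it is thus a selector for $(S',L(K,c))$.

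Critical components have two properties.

- **(C1)** The run of the product on a word of $L(\mathcal M,e)\setminus\mathrm{Top}(S)$ eventually stays in one critical component. To see this, take for $k$ and $l$ the least priorities seen infinitely often.
- **(C2)** If $u$ leads to a state $c$ of a critical component $K$, then every generic word of $u\cdot\mathrm{Path}(K,c)$ belongs to $L(\mathcal M,e)\setminus\mathrm{Top}(S)$.

**Reduction.** The next two lemmas reduce the problem for a monitor to problems for deeper monitors.

**Lemma 17.** *If $e$ has a selector of class 1, then every component critical for $e$ has a refinement with a selector of class 1.*

**Lemma 18.** *If every component critical for $e$ has a refinement with an effective selector, then $e$ has an effective selector.*

Unfolding the reduction gives a finite tree whose levels alternate between critical components and refinements. It resembles the state transformation trees of [20]. Its monitors have exponential size, but the tree can be explored one branch at a time.

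**Lemma 19.** *Let $\mathcal M_0$ be the monitor of depth 0 formed by the determinized automaton for $L(q_0)$ and the subset automaton started in $\{q_0\}$. Let $e_0$ be its initial state. Call a monitor state good if each of its critical components has a good refinement. Whether $e_0$ is good can be decided in space polynomial in the size of $\mathcal N$.*

**Lemma 20.** *The class 1 uniformization problem is PSPACE-hard for automatic relations with total domain.*

*Proof of Theorem 8.* We show that the following are equivalent for every monitor state $e$:

1. $e$ has a selector of class 1;
2. $e$ is good;
3. $e$ has an effective selector.

We use downward induction on the depth. At depth $n$ there are no refinements, so no induction hypothesis is needed. Lemma 17 and the induction hypothesis give (1)⇒(2). Lemma 18 and the induction hypothesis give (2)⇒(3). Effective functions are of class 1, which gives (3)⇒(1).

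Apply this to $e_0$, for the automaton $\mathcal N$ of Lemma 7. Lemma 19 gives the upper bound, and Lemma 20 the lower bound. The proofs of Lemmas 13 and 18 construct the formulas and algorithms for the selectors, and Lemma 7 turns them into the required uniformization. ∎

## 5 Conclusion

We have shown that uniformization in Baire class 1 is PSPACE-complete for automatic and deterministic rational relations. Requiring the uniformization to be limit computable and definable by an automaton does not change the answer. This determines the least Baire class of a uniformization for these relations. Two questions remain: the exact complexity of the problem in Theorem 5, and whether that theorem extends from functions to finite-valued rational relations.

# Appendix

## A Details of Section 3

### A.1 From outputs to runs

We first give a construction that applies to every two-tape automaton $\mathcal A$.

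We may assume that $\mathcal A$ accepts only synchronizations. To arrange this, let it remember the kind of the last letter and the least priority seen since an input letter last directly followed an output letter. It emits the stored priority at the next such transition. All other transitions receive an odd priority larger than the original ones. This is a polynomial construction that preserves determinism and alternation.

The automaton $\mathcal N$ has the states of $\mathcal A$ and the same initial state $q_0$. It has a transition $(p,a,k,q)$ if, for some $y\in\Gamma^*$, the automaton $\mathcal A$ can read $ya$ from $p$ to $q$ with least priority $k$. Fix one such $y$ and call it the *output* of the transition. Transitions and outputs are found by graph search in polynomial time.

Cutting an accepting run of $\mathcal A$ after each input letter gives an accepting run of $\mathcal N$. Conversely, let $\rho$ be an accepting run of $\mathcal N$ from $q_0$ on $\alpha$. Replacing each transition by its word $ya$ gives an accepted synchronization. So the concatenated output $\mathrm{out}(\rho)$ is infinite and $(\alpha,\mathrm{out}(\rho))\in R$. In particular, $L(q_0)=\mathrm{dom}(R)$.

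*Proof of Lemma 7.* The map $\mathrm{out}$ is continuous on accepting runs from $q_0$. Hence a selector $F$ of class 1 gives the uniformization $\mathrm{out}\circ F$ of class 1.

Conversely, since $\mathcal A$ is deterministic, each $(\alpha,\beta)\in R$ determines a unique accepting run of $\mathcal A$, and so a run of $\mathcal N$. Each prefix of this run depends only on finite prefixes of $\alpha$ and $\beta$. The resulting map $R\to\Delta^\omega$ is therefore continuous. If $G$ is a uniformization of class 1, then $\alpha\mapsto(\alpha,G(\alpha))$ is of class 1, and the composition of the two maps is a selector of class 1.

Now let $F$ be effective. Then $\mathrm{out}\circ F$ is limit computable. The range of $F$ is ω-regular, and replacing transitions by their words $ya$ gives an ω-regular set of synchronizations for $\mathrm{out}\circ F$. If $\mathcal A$ alternates between the tapes, so do these synchronizations. ∎

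### A.2 Undecidability

*Proof of Proposition 4.* We adapt the reduction used for sequential uniformization in [4]. Let morphisms $h_1,h_2\colon I^*\to B^*$ be an instance of Post's correspondence problem. For $u\in I^+$, $v\in B^*$ and $\gamma\in\{a,b\}^\omega$, put the pair $(u\#\gamma,\,v\square^\omega)$

- in $R_1$ if $v=h_1(u)$ and $\gamma$ has infinitely many $a$;
- in $R_2$ if $v\ne h_2(u)$ and $\gamma$ has finitely many $a$.

Both relations are deterministic rational. After each letter of $u$, the automaton compares the next output letters with the image of that letter. After $\#$ it expects $\square$. For $R_2$, once a discrepancy is found, it reads up to the two endmarkers. It then alternates between the tapes and checks $\gamma$.

If the instance has no solution, then $u\#\gamma\mapsto h_1(u)\square^\omega$ is a continuous uniformization of $R_1\cup R_2$.

Suppose instead that $h_1(u)=h_2(u)$. The closed set $u\#\{a,b\}^\omega$ lies in the domain. On this set, the value of any uniformization starts with $h_1(u)\square$ exactly when $\gamma$ has infinitely many $a$. That is not an $F_\sigma$ condition, so no uniformization is of class 1. ∎

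### A.3 Rational functions

*Proof of Theorem 5.* We give a forbidden pattern, in the spirit of the test for continuity in [15]. Let $f$ be the function, and construct $\mathcal N$ as in A.1. Every accepting run from $q_0$ on $\alpha$ has output $f(\alpha)$.

Define $\delta_\varepsilon$ like $\delta$, but using only transitions with empty output. For states $p,q$ and $\theta\in\{\delta,\delta_\varepsilon\}$, let $\mathcal P_\theta(p,q)$ be the reachable part of the product of a complete DPA for $L(p)$ with the subset automaton of $\theta$ started in $\{q\}$. Write $\mathrm{set}(c)$ for the subset in a state $c$. We use three notions.

- An *even component* is, for some even $k$, a component of the states of priority at least $k$ that contains priority $k$.
- A *cell* is a set $x\cdot\mathrm{Path}(K,c)$, where $x$ leads from the initial state to a state $c$ of an even component $K$.
- An *exit* is an accepting run of $\mathcal N$ from a state of $\mathrm{set}(c)$ on a word of $\mathrm{Path}(K,c)$, where $c$ lies in an even component $K$.

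The countably many cells are closed and cover $L(p)$. Their generic words belong to $L(p)$.

We claim that $f$ is not of class 1 iff there are two runs from $q_0$ on a common finite word $u$, ending in states $p,q$ with outputs $v,v'$, such that one of the following holds:

- (a) $v$ and $v'$ conflict, and $\mathcal P_\delta(p,q)$ has an exit;
- (b) $\mathcal P_{\delta_\varepsilon}(p,q)$ has an exit with output $\beta$ such that $v\not\sqsubseteq v'\beta$.

*Suppose that the pattern occurs.* Let the exit belong to $c\in K$ and read $\gamma$, and let $x$ lead to $c$. Put $Z=ux\cdot\mathrm{Path}(K,c)$. On generic words of $Z$, the value of $f$ starts with $v$. The words $uxy\gamma$, where $y$ labels a cycle at $c$ in $K$, are dense in $Z$. On these words $f$ is defined. Its value starts with $v'$ in case (a) and equals $v'\beta$ in case (b), so it does not start with $v$. By Lemma 1, every $F_\sigma$ set containing $f^{-1}(v\Gamma^\omega)$ contains one of these words. Hence $f$ is not of class 1.

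*Suppose that the pattern does not occur.* Fix $w\in\Gamma^*$. Let $Y(q,v')$ be the set of words having an accepting run from $q$ whose output $\beta$ satisfies $w\not\sqsubseteq v'\beta$. We prove the following.

> (∗) For any two runs as above with $w\sqsubseteq v$, some $F_\sigma$ set contains $L(p)$ and is disjoint from $Y(q,v')$.

We use induction on $\max(0,|w|-|v'|)$.

Let $|v'|\ge|w|$. If $w\sqsubseteq v'$, then $Y(q,v')$ is empty. Otherwise $v$ and $v'$ conflict, so $\mathcal P_\delta(p,q)$ has no exit. The union of its cells then contains $L(p)$ and is disjoint from $L(q)\supseteq Y(q,v')$.

Let $|v'|<|w|$. Take a cell $C=x\cdot\mathrm{Path}(K,c)$ of $\mathcal P_{\delta_\varepsilon}(p,q)$ and a state $p'\in\delta(\{p\},x)$. The sets $C\cap xL(p')$ form a countable cover of $L(p)$, so it suffices to separate one of them from $Y(q,v')$.

Consider an accepting run from $q$ on a word of $C$. If it outputs nothing on $x$, then its remainder is an exit. As (b) fails, this run does not witness membership in $Y(q,v')$. Otherwise it begins with one of the finitely many runs on $x$ that have a nonempty output $z$, ending in some state $q'$. For each of these, the induction hypothesis gives an $F_\sigma$ set $G\supseteq L(p')$ disjoint from $Y(q',v'z)$. The intersection of $C$ with all the sets $xG$ is the required separator. This proves (∗).

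Now $f^{-1}(w\Gamma^\omega)$ is the union of the sets $uL(p)$, taken over all finite runs from $q_0$ with input $u$, last state $p$ and output extending $w$. Fix such a run, and apply (∗) to it together with each of the finitely many runs from $q_0$ on $u$. Intersect the resulting sets and prefix them with $u$. This gives an $F_\sigma$ superset of $uL(p)$ on which $f$, where defined, starts with $w$. So $f$ is of class 1, and the claim is proved.

*Deciding the pattern.* The exits form an effectively ω-regular set, so the finite prefixes $z$ of their outputs form an effectively regular language. Thus the candidate pairs $(v,v')$ for (a) and $(v,v'z)$ for (b) form an effectively rational relation on finite words. We must test whether it contains a conflicting pair. A one-counter automaton can guess a position in each component, check that the letters differ, and use its counter to check that the positions are equal. Emptiness of one-counter automata is decidable. ∎

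## B Details of Section 4

### B.1 Profiles

*Proof of Lemma 13.* A *loop* from $v$ is a nonempty path from $v$ to an equivalent node, with even least priority. Order the paths starting at a given level first by length and then lexicographically.

Start with the empty run and proceed in phases. A phase has two steps, and each path appended in them is a piece.

- Append the least nonempty path that continues the current run and ends in a dominant node whose class was not used by an earlier phase. If there is none, stop. Otherwise the phase *uses* the class of that node.
- As long as the last node has a loop, append its least loop. When it has none, begin the next phase.

There are at most $2^{(d+1)n}$ phases. Every piece ends in a dominant node, and the empty run can be extended to any node. This proves (1).

For (2), let $\pi$ be an accepting run through dominant nodes $v_0,v_1,\dots$. Let $k$ be the least priority it sees infinitely often, so $k$ is even. Some class $C$ contains infinitely many $v_t$. Choose $v_t\in C$ such that no priority below $k$ occurs on $\pi$ after level $t$.

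We claim that every $v\in C$ has a loop. Choose $s$ so large that $P_s(v)=P_s(v_t)$ and that $k$ occurs on $\pi$ between levels $t$ and $s$, and such that $v_s\in C$. The path along $\pi$ from $v_t$ to $v_s$ has least priority $k$. By equality of the profiles, some path from $v$ to $v_s$ has least priority $k$ as well. This path is a loop.

Consequently, a phase that uses $C$ never ends. As long as $C$ is unused, the first step of a phase succeeds, because the current run can be extended to all sufficiently late $v_s\in C$. So the construction never stops, and its last phase appends infinitely many loops. The least priority occurring infinitely often on $g(\alpha)$ is the least priority of one of these loops. It is therefore even.

For (3), the following are existential questions: whether a node is dominant, whether two nodes are equivalent, and whether a node has a loop. To compute $g_m(\alpha)$, follow the construction. The question about loops determines which step produces the next piece. Search for that piece among the finitely many paths ending at a level at most $m$, and halt if it is not among them. This is correct because paths are ordered by length first. The algorithm never has to decide whether the construction stops.

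Finally, the existence of a path with given endpoints and given least priority is expressible in MSO. Hence so are equivalence, dominance, loops and the order on paths. The next piece depends only on the last node and on the classes already used, of which there are boundedly many. A formula quantifies over one representative node for each phase. It states that every piece is the one prescribed, and that the run ends only where the construction stops. ∎

*Proof of Lemma 14.* A deterministic automaton cuts $\alpha$ into blocks. In a block that starts at level $t$, it stores $S_t$ and, for each $q\in S_t$, the set $\delta(\{q\},\alpha[t,s))$. The block ends at the first $s>t$ at which one of these sets equals $S_s$. The automaton annotates the last letter of the block with the least such $q$. Call the node $(q,t)$ a *landmark*. Every landmark is dominant.

An infinite run has only dominant nodes iff infinitely many of its nodes reach a landmark. Indeed, if all its nodes are dominant, then every block ends, and each node of the run reaches all sufficiently late landmarks. Conversely, a node that reaches a landmark is dominant, and so are all earlier nodes of the run.

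A Büchi automaton of polynomial size checks this on the annotated word. It guesses an accepting run from $S$ and performs successive tests. A test starts at the current node of the run, follows a guessed path to the beginning of a block, and stores the state reached. It succeeds if that block ends with this state as its annotation. Infinitely many tests must succeed.

Determinize this Büchi automaton and compose it with the automaton that produces the annotation. ∎

### B.2 The reduction

In both proofs, $S=\mathrm{set}(e)$ and $X=L(\mathcal M,e)$.

*Proof of Lemma 17.* Let $F$ be a selector of class 1 for $e$. Let $K$ be critical, and let $u$ lead to a state $c_0\in K$.

For each $v=(q,t)\in Q\times\mathbb N$, choose closed sets $C_{v,j}$ with

$$\{\alpha\in X\mid F(\alpha)\text{ visits }v\}=X\cap\bigcup_j C_{v,j}.$$

Let $N_v$ be the set of words for which $v$ is a node and is not dominant. It is closed, being defined by the clopen conditions $q\in S_t$ and $\delta(\{q\},\alpha[t,s))\ne S_s$ for all $s>t$.

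By (C2), every generic word $\alpha$ of $u\cdot\mathrm{Path}(K,c_0)$ lies in $X\setminus\mathrm{Top}(S)$. So $F(\alpha)$ visits a node that is not dominant. Thus the closed sets $C_{v,j}\cap N_v$ cover the generic words. Lemma 1 gives $v=(q,t)$, an index $j$ and a word $u'$ with $|u'|>t$, leading to a state $c\in K$, such that

$$u'\cdot\mathrm{Path}(K,c)\subseteq C_{v,j}\cap N_v.$$

Put $S'=\delta(\{q\},u'[t,|u'|))$. Since $v$ is a node, $S'\subseteq\delta(S,u')=\mathrm{set}(c)$. Every finite path in $K$ from $c$ extends to an infinite one. So the inclusion in $N_v$ gives $\delta(S',x)\ne\delta(\mathrm{set}(c),x)$ for the label $x$ of every such path, including the empty one. Hence $(c,S')$ is a refinement.

Let $\gamma\in L(K,c)$. Then $u'\gamma\in X\cap C_{v,j}$, so $F(u'\gamma)$ visits $v$. Its state at level $|u'|$ therefore belongs to $S'$. Deleting the first $|u'|$ transitions gives a selector of class 1 for $(S',L(K,c))$. ∎

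*Proof of Lemma 18.* Let $K$ be critical. An effective selector for a refinement $(c,S')$ of $K$ is also one for the state $c$ of the monitor $K$, because $S'\subseteq\mathrm{set}(c)$. Selectors pass to successors and $K$ is strongly connected. So every state $c$ of $K$ has an effective selector $H_{K,c}$ for $(\mathrm{set}(c),L(K,c))$.

For $\alpha\in X$, let $m(\alpha)$ be the least $m$ such that the run of $\mathcal M\times\mathcal T_S$ stays in one critical component from level $m$ on. Put $m(\alpha)=\infty$ if there is no such $m$. With $g$ from Lemma 13, define $F(\alpha)$ by two cases.

- If $m(\alpha)=\infty$, let $F(\alpha)=g(\alpha)$. By (C1) we have $\alpha\in\mathrm{Top}(S)$, so this run is infinite and accepting.
- If $m(\alpha)=m$ is finite, let $K$ be the first component witnessing this, in some fixed order. Let $s\ge m$ be least such that $g_m(\alpha)$ can be extended to every node of level $s$. Let $c\in K$ be the state of the product at level $s$, and let $\gamma$ be the suffix of $\alpha$ from position $s$. Then $\gamma\in L(K,c)$, and $H_{K,c}(\gamma)$ starts in a state $q\in\mathrm{set}(c)=S_s$. Let $F(\alpha)$ be the least extension of $g_m(\alpha)$ to $(q,s)$, followed by $H_{K,c}(\gamma)$.

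In both cases $F(\alpha)$ is an accepting run from $S$. The definition is expressible in MSO, by Lemma 13(3) and because there are only finitely many selectors $H_{K,c}$.

To compute $F(\alpha)$, go through $m=0,1,2,\dots$. In round $m$, extend the output to $g_m(\alpha)$. Then ask, for each critical component, whether the run of the product is outside it at some level at least $m$. These are existential questions. If all answers are yes, continue with $m+1$. Otherwise $m(\alpha)=m$, and the algorithm follows the second case, calling the algorithm for $H_{K,c}$ on the suffix.

If the second case never occurs, the runs $g_m(\alpha)$ exhaust the infinite run $g(\alpha)$. So the algorithm produces $F(\alpha)$ for every $\alpha\in X$. ∎

### B.3 Complexity

*Proof of Lemma 19.* Each level of the recursion adds a state of some $\mathcal T_S$ and a subset of $Q$ to the monitor states. The depth is at most $n$, so one polynomial bounds the length of all states. A critical component is specified by $k$, $l$ and one of its states. A refinement is specified by a state and a subset. We keep these descriptions on a stack, and they determine the current monitor.

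Let $\sigma_i$ be the space needed to compute a transition of the current monitor of depth $i$ from the stack. Then $\sigma_0$ is polynomial. Consider the following three tests:

- whether a description specifies a critical component;
- whether a state belongs to that component;
- whether a pair is a refinement of it.

Each reduces to reachability questions in the product of the monitor with $\mathcal T_S$, possibly restricted and combined with the subset automaton. The vertices have polynomial length. By Savitch's algorithm, each test takes space $\sigma_i$ plus a fixed polynomial.

A transition of the next monitor is computed componentwise, followed by a membership test for the component. So $\sigma_{i+1}$ exceeds $\sigma_i$ by at most a fixed polynomial, and all $\sigma_i$ are polynomially bounded.

To decide whether a state is good, enumerate its critical components and their refinements, and recurse, reusing space. The recursion has at most $n+1$ levels, each of polynomial size. ∎

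*Proof of Lemma 20.* Emptiness of an intersection of DFAs is PSPACE-complete [11]. By complementation, so is the question whether DFAs $\mathcal D_1,\dots,\mathcal D_m$ together accept all words over their alphabet $A$. We may assume $a,b\in A$.

Let $\Sigma=A\cup\{\#\}$ and $\Gamma=\{0,1,\dots,m,\mathsf{inf},\mathsf{fin}\}$. Put $(\alpha,\beta)$ in $R$ if one of the following holds:

- $\beta(0)=0$ and $\alpha$ contains no $\#$;
- $\beta(0)=i\in\{1,\dots,m\}$ and $\alpha$ starts with $u\#$ for some $u\in L(\mathcal D_i)$;
- $\beta(0)=\mathsf{inf}$ and $\alpha$ has infinitely many $a$;
- $\beta(0)=\mathsf{fin}$ and $\alpha$ has finitely many $a$.

This relation is automatic and has total domain. The first output letter selects the condition to be checked, so a DPA of polynomial size suffices.

Suppose the DFAs accept all words together. Output $0^\omega$ if there is no $\#$. Otherwise output $i^\omega$, for the least $i$ such that $\mathcal D_i$ accepts the prefix before the first $\#$. Each of the finitely many values is taken on an open or a closed set, so this uniformization is of class 1.

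Suppose instead that no DFA accepts $u$. On $u\#\{a,b\}^\omega$, the value of any uniformization starts with $\mathsf{inf}$ exactly for the inputs with infinitely many $a$. These do not form an $F_\sigma$ set, so no uniformization is of class 1. ∎
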